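\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\rr{\mathbb{R}}
\def\ml{\mathcal{L}}
\def\mn{\mathcal{N}}
\def\mh{\mathcal{H}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\title[Porous medium equations with convection]{Large-time behaviour for local and nonlocal porous medium equations with convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behaviour of all nonnegative integrable solutions of $\partial_tu+(-\Delta)^{\alpha/2}u^m+\partial_{x_N}u^q=0$ in $\rr^N$, for every $N\ge2$, $\alpha\in(0,2]$, $m>1$ and $q>1$. There are five regimes. If $q>m-1$, solutions approach the source-type solution of one of three equations: the purely diffusive one, the original one, or a reduced one whose nonlinear diffusion acts only across the direction of convection. The main difficulty is the uniqueness of the source-type solution of the reduced equation, since the comparison of primitives used for linear diffusion is not available.

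The other two regimes do not occur for linear diffusion. If $q=m-1$, the solution becomes an N-wave on each line parallel to the convection, and the masses of these waves follow a Barenblatt solution of a quadratic porous medium equation in the time $\log t$. This case includes a fixed volume of viscous fluid on an inclined plane. If $q<m-1$, the transverse distribution of mass freezes, and the limit keeps an infinite-dimensional memory of the initial datum.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{P}\tag{P}
\partial_tu+\ml u^m+\partial_zu^q=0\quad\text{in }(0,\infty)\times\rr^N,\qquad u(0)=u_0,
\end{equation}
where $\ml=(-\Delta)^{\alpha/2}$, and points are written $x=(y,z)\in\rr^n\times\rr$, with $n=N-1$. Our aim is to find the profile that $u(t)$ approaches as $t\to\infty$.

For linear diffusion, $m=1$, the answer was given by Escobedo, V\'azquez and Zuazua \cite{EZ,EVZ1,EVZ2} when $\alpha=2$, and by Endal, Ignat and Quir\'os \cite{EIQ} for stable nonlocal operators. The last paper singles out the diffusion $(-\Delta)^{\alpha/2}u^m$ as a case that requires a new method. We solve this problem, together with its local counterpart.

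\subsection{Assumptions on the exponents and the initial data}
Throughout the paper,
\begin{equation}\label{A}\tag{A}
0<\alpha\le2,\qquad m>1,\qquad q>1,\qquad 0\le u_0\in L^1(\rr^N),\qquad M:=\|u_0\|_1>0.
\end{equation}
Rescaling \eqref{P} produces the equations
\begin{equation}\label{Pbe}\tag{P$_{b,\eps}$}
\partial_tu+\ml_\eps u^m+b\,\partial_zu^q=0,\qquad \ml_\eps:=(-\Delta_y-\eps^2\partial_z^2)^{\alpha/2},\qquad b,\eps\in[0,1].
\end{equation}
Thus $\ml_1=\ml$, while $\ml':=\ml_0=(-\Delta_y)^{\alpha/2}$ acts only on the transverse variables.

\subsection{On the concept of solution}
For $\alpha<2$ we have
\[
\ml_\eps\phi(x)=c_{N,\alpha}\,{\rm P.V.}\int_{\rr^N}\big(\phi(x)-\phi(y+h',z+\eps h_N)\big)\frac{dh}{|h|^{N+\alpha}},
\]
and $\ml_\eps^{\le r}$, $\ml_\eps^{>r}$ denote the contributions of $|h|\le r$ and $|h|>r$. For $\alpha=2$ we put $\nabla_\eps=(\nabla_y,\eps\partial_z)$. Powers are extended as odd functions.

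\begin{definition}[Entropy solution]\label{def.entropy}
A bounded function $0\le u\in C([0,\infty);L^1(\rr^N))$ is an \emph{entropy solution} of \eqref{Pbe} if the following holds in the sense of distributions.
\begin{enumerate}[{\rm(a)}]
\item If $\alpha<2$: for all $k\in\rr$ and $r>0$,
\[
\partial_t|u-k|+b\,\partial_z|u^q-k^q|+\ml_\eps^{\le r}|u^m-k^m|+{\rm sgn}(u-k)\,\ml_\eps^{>r}u^m\le0.
\]
\item If $\alpha=2$: $\nabla_\eps u^{(m+1)/2}\in L^2$ and, for all smooth convex $\eta$,
\[
\partial_t\eta(u)+b\,\partial_z\!\int_0^u\eta'(v)\,d(v^q)+\ml_\eps\!\int_0^u\eta'(v)\,d(v^m)+\tfrac{4m}{(m+1)^2}\eta''(u)\big|\nabla_\eps u^{\frac{m+1}2}\big|^2\le0.
\]
\end{enumerate}
\end{definition}

For each $0\le u_0\in L^1\cap L^\infty$ there is exactly one entropy solution, and the solution operators $S_t$ are $L^1$-contractions; see \cite{CJ,ACJ} for $\alpha<2$ and \cite{Car,CP} for $\alpha=2$. We extend $S_t$ by continuity to nonnegative integrable data, and from now on call $S_tu_0$ \emph{the solution}. It is bounded for $t>0$, by Proposition~\ref{smoothing} below.

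\begin{definition}[Fundamental solution]
A \emph{fundamental solution} with mass $M$ is a function $0\le U\in C((0,\infty);L^1(\rr^N))$ such that $U(t)=S_{t-s}U(s)$ for $0<s<t$, and $\int U(t)\psi\to M\psi(0)$ as $t\to0^+$ for every bounded continuous $\psi$.
\end{definition}

\subsection{Main results}
There are two critical values of $q$, namely $m-1$ and
\[
q_*:=m+\frac{\alpha-1}N>m-1.
\]
The diffusive and convective decay exponents are
\[
\gamma_d:=\frac N{N(m-1)+\alpha},\qquad \gamma_c:=\frac{n+\alpha}{n(m-1)+\alpha q},
\]
and $\gamma_c>\gamma_d$ if and only if $q<q_*$. For $q>m-1$ we set
\begin{equation}\label{exponents}
\gamma:=\max\{\gamma_d,\gamma_c\},\qquad \beta':=\frac{1-(m-1)\gamma}\alpha>0,\qquad \beta:=\gamma-n\beta'.
\end{equation}
Then $\beta=\beta'$ if $q\ge q_*$, and $\beta>\beta'$ otherwise. Moreover, $\beta\ge1-(q-1)\gamma$, with equality if and only if $q\le q_*$. Finally, the N-wave of mass $g\ge0$ is
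\[
\mn(t,z;g):=\Big(\frac z{qt}\Big)^{\frac1{q-1}}\one_{\{0<z<s(t,g)\}},\qquad s(t,g):=q\Big(\frac g{q-1}\Big)^{\frac{q-1}q}t^{\frac1q}.
\]
If $g=g(y)$, we write $\mn(t;g)$ for the function $(y,z)\mapsto\mn(t,z;g(y))$.

\begin{theorem}[Large-time behaviour]\label{asymptotic}
Assume \eqref{A} and $N\ge2$, and let $u$ be the solution of \eqref{P}.
\begin{enumerate}[{\rm(a)}]
\item If $q>m-1$, then for all $p\in[1,\infty)$
\[
t^{\gamma(1-\frac1p)}\|u(t)-U(t)\|_p\to0\quad\text{as }t\to\infty,
\]
where $U$ is the fundamental solution with mass $M$ of
\begin{align}
\label{lim1}\partial_tU+\ml U^m&=0&&\text{if }q>q_*,\\
\label{lim2}\partial_tU+\ml U^m+\partial_zU^q&=0&&\text{if }q=q_*,\\
\label{lim3}\partial_tU+\ml'U^m+\partial_zU^q&=0&&\text{if }m-1<q<q_*.
\end{align}
\item If $q=m-1$, then
\[
\Big\|u(t)-\mn\Big(t;B\Big(\frac{\log t}{2(q-1)}\Big)\Big)\Big\|_1\to0\quad\text{as }t\to\infty,
\]
where $B(s)=B(s,y)$ is the fundamental solution with mass $M$ of
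\begin{equation}\label{lim4}
\partial_sB+\ml'B^2=0\quad\text{in }(0,\infty)\times\rr^n.
\end{equation}
\item If $q<m-1$, then $g_\infty:=\lim_{t\to\infty}\int_\rr u(t,\cdot,z)\,dz$ exists in $L^1(\rr^n)$, and
\[
\|u(t)-\mn(t;g_\infty)\|_1\to0\quad\text{as }t\to\infty.
\]
As $u_0$ varies, the limits $g_\infty$ are $L^1$-dense among the nonnegative functions of mass $M$.
\end{enumerate}
If $u_0$ is bounded and compactly supported, then for large $t$ we have $\|u(t)\|_\infty\eqsim t^{-\frac1q}(\log t)^{-\frac n{q(n+\alpha)}}$ in case {\rm(b)}, and $\|u(t)\|_\infty\eqsim t^{-\frac1q}$ in case {\rm(c)}.
\end{theorem}

The profiles in this statement are well defined, by the next result.

\begin{theorem}[Uniqueness of fundamental solutions]\label{uniqueness}
Assume \eqref{A}. Each of the equations \eqref{lim1} (for $N\ge1$), \eqref{lim2} and \eqref{lim3} (for $N\ge2$ and the indicated values of $q$) has exactly one fundamental solution with mass $M$. It has the form
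\[
U(t,y,z)=t^{-\gamma}V(t^{-\beta'}y,t^{-\beta}z).
\]
For \eqref{lim3}, the profile $V$ is a nonincreasing function of $|y|$, and is supported in a slab $0\le z\le Z$.
\end{theorem}

An example of case (b) is the lubrication equation for a viscous layer on an inclined plane, $\partial_th+\partial_zh^3={\rm div}(h^3\nabla h)$ in $\rr^2$. Up to constants, it is \eqref{P} with $\alpha=2$, $m=4$ and $q=3$. Its similarity analysis is due to Lister \cite{Lis}, and the power law for the cross-slope width has exponent zero when the volume is fixed. Theorem~\ref{asymptotic} shows that a released drop has height of order $t^{-1/3}(\log t)^{-1/9}$. The bulk of its mass occupies a region of length $t^{1/3}(\log t)^{-2/9}$ and width $(\log t)^{1/3}$.

Part (a) of Theorem~\ref{asymptotic} follows the rescaling scheme of Kamin and V\'azquez \cite{KV}, as does \cite{EIQ}. However, the two tools that make the scheme work for $m=1$ are lost. The integral $\int u\,dz$ no longer solves a closed equation, and the primitive $\int_{-\infty}^zu$ no longer solves a Hamilton--Jacobi equation. We replace the first tool, and the Ole\u{\i}nik estimate that accompanies it, by an averaging lemma that is uniform in $(b,\eps)$ (Section~\ref{sect.estimates}). The three parts of Theorem~\ref{asymptotic} are proved in Section~\ref{sect.scalings}.

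The core of the paper is the uniqueness proof for \eqref{lim3} in Section~\ref{sect.uniqueness}. We construct an ordered family of self-similar solutions, and reduce the problem to solutions that stay at constant $L^1$-distance from each of them. On each hyperplane $z={\rm const.}$, the difference of two such solutions has only one sign. Hence its positive and negative parts cannot overtake each other in the direction $z$. On the other hand, transverse diffusion makes convection near the axis $y=0$ strictly faster than the self-similar expansion, and this drives both parts to the front. These two facts force the solution to belong to the family.

\subsection{Precedents}
Before \cite{EIQ}, the case $m=1$, $\alpha<2$ had been studied in the critical regime \cite{BKW} and in dimension one \cite{IS}. Nonintegrable data for $m=1$, $\alpha=2$, $N=1$ are treated in \cite{DIQ}.

Without convection, the theory of fundamental solutions for $m>1$ is classical if $\alpha=2$ \cite{Pie,VazBook}, and is due to V\'azquez \cite{Vaz} if $\alpha<2$. So the part of Theorem~\ref{uniqueness} concerning \eqref{lim1} is not new. With convection and $\alpha=2$, the one-dimensional problem was studied by Lauren\c{c}ot and Simondon \cite{LS}. The closest works in several dimensions are those of Escobedo, Feireisl and Lauren\c{c}ot \cite{EFL}, on local equations with dominating convection, and of Andreucci and Tedeev \cite{AT}, who obtain optimal bounds for the size and the support of solutions. The different nonlocal model with a fractional pressure is considered, for $N=1$, in \cite{FHV}.

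To our knowledge, Theorem~\ref{asymptotic} is new in all five regimes when $\alpha<2$. The uniqueness for \eqref{lim3}, the resulting convergence, and part (b) appear to be new also when $\alpha=2$. We claim no priority for the remaining local cases, which may overlap with \cite{EFL}.

Several ingredients are adapted from other work. The proof of the averaging lemma follows Lions, Perthame and Tadmor \cite{LPT}, and its combination with De Giorgi's iteration follows Silvestre \cite{Sil}; see also \cite{SS}. The use of the $L^1$-distance as a Lyapunov functional goes back to Osher and Ralston \cite{OR}. We derive monotonicity from scaling as B\'enilan and Crandall do in \cite{BC}, and use Aleksandrov reflection as in \cite{Vaz}. The sharp bound in case (b) borrows the Green function idea of Bonforte and V\'azquez \cite{BV}.

\subsection{Comments and extensions}
\textsc{Anisotropic operators.} Our proofs use the rotation invariance of $\ml$ in the variable $y$. They do not cover the general stable operators of \cite{EIQ}.

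\textsc{Other exponents and data.} We do not treat fast diffusion, fast convection or sign changes, and we obtain no rates of convergence.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p$-norm, $a_\pm=\max\{\pm a,0\}$, and $\overline f=\int_{\rr^n}f\,dy$. The relation $f\eqsim g$ means that $f/g$ lies between two positive constants. A function is called \emph{monotone} if, for a.e.\ $z$, it is a nonincreasing function of $|y|$. Standard mollifiers are denoted by $\omega_\delta$.

\section{Parabolic and hyperbolic estimates}\label{sect.estimates}

In this section $N\ge1$. When $N=1$ there is no variable $y$.

\subsection{Basic properties}
The following facts are standard; their proofs are given in Appendix~\ref{appendix}.

\begin{proposition}\label{basic}
Let $u,w$ be solutions of \eqref{Pbe} with data in $L^1\cap L^\infty$. Then $u$ is a distributional solution, conserves mass, and satisfies $0\le u\le\|u_0\|_\infty$. Moreover:
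\begin{enumerate}[{\rm(a)}]
\item \textup{(Kato inequality)} In the sense of distributions,
\begin{equation}\label{kato}
\partial_t(u-w)_\pm+\ml_\eps(u^m-w^m)_\pm+b\,\partial_z(u^q-w^q)_\pm\le0.
\end{equation}
This also holds if $w$ is a nonnegative constant. In both cases $\|(u(t)-w(t))_+\|_1$ is nonincreasing.
\item \textup{(Nonlocal dissipation)} If $\alpha<2$ and $\|u(t)-w(t)\|_1$ is constant, then $\phi=u^m-w^m$ satisfies $\phi_+(t,y,z)\,\phi_-(t,y+h',z+\eps h_N)=0$ for a.e.\ $(t,x,h)$.
\item \textup{(Stability)} The map $(b,\eps,u_0)\mapsto u$ is continuous from $[0,1]^2\times L^1$ to $C([0,T];L^1)$.
\item \textup{(Reflection)} Let $\mathbb H=\{y\cdot e>a\}$, $|e|=1$, and let $x^*$ be the reflection of $x$ in $\partial\mathbb H$. If $u_0(x)\le u_0(x^*)$ in $\mathbb H$, the same holds for $u(t)$. In particular, monotone data give monotone solutions.
\item \textup{(One-dimensional barriers)} If $u_0(y,z)\le a_0(z)$ with $a_0\in L^1\cap L^\infty(\rr)$, then $u$ lies below the solution of \eqref{Pbe} in dimension one with datum $a_0$.
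\end{enumerate}
\end{proposition}

Test the equation with a smooth function of $y/R$, or of $z/R$, that vanishes on the unit ball and equals one outside the ball of radius two. For $0\le s<t$ and $R>0$ we obtain the tail estimates
\begin{equation}\label{tails}
\begin{aligned}
\int_{|y|>2R}u(t)&\le\int_{|y|>R}u(s)+\frac C{R^\alpha}\int_s^t\!\!\int u^m,\\
\int_{|z|>2R}u(t)&\le\int_{|z|>R}u(s)+\frac C{R^\alpha}\int_s^t\!\!\int u^m+\frac{Cb}R\int_s^t\!\!\int u^q.
\end{aligned}
\end{equation}

\subsection{An averaging lemma}
Put $d=(N+1)/\min\{1,\alpha\}$.

\begin{lemma}\label{averaging}
Let $u$ be a bounded solution of \eqref{Pbe} with $\max\{b,\eps\}=1$, and let $0<c_*\le c<c^*$. Let $0\le\theta\le1$ be smooth and compactly supported in $(t_0,t_0+T)\times(c,c^*)$. Set
\[
\rho(t,x)=\int_0^{u(t,x)}\theta(t,v)\,dv,\qquad a=\|(u(t_0)-c)_+\|_1.
\]
For each $s\in(0,1]$ we can write $\rho=\rho_0+\rho_1+\rho_2$ where, with norms taken in $\rr^{1+N}$,
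\[
\|\rho_0\|_\infty+\|\nabla_x\rho_0\|_\infty\le Cs^{-d}a,\qquad \|\rho_1\|_1+\|\rho_2\|_2^2\le C(1+\|\nabla\theta\|_\infty)s^{1/3}a.
\]
The constant depends only on $c_*,c^*,T,N,\alpha,m,q$.
\end{lemma}

\begin{proof}
Let $f(v)=v^q$, $\varphi(v)=v^m$ and $\chi=\one_{\{u(t,x)>v\}}$. By \eqref{kato},
\[
\mathsf m:=-\partial_t(u-v)_+-\ml_\eps(u^m-v^m)_+-b\,\partial_z(u^q-v^q)_+
\]
is a nonnegative measure in $(t,x,v)$. Its mass on the support of $\theta$ is at most $c^*a$. Differentiation in $v$ gives $L\chi=\partial_v\mathsf m$, where $L=\partial_t+\varphi'(v)\ml_\eps+bf'(v)\partial_z$. Hence
\[
L(\theta\chi)=\mu_0+\partial_v\mu_1,\qquad \mu_0=\chi\,\partial_t\theta-\mathsf m\,\partial_v\theta,\qquad \mu_1=\theta\mathsf m.
\]
Moreover, $\|\theta\chi\|_2^2+\|\mu_0\|+\|\mu_1\|\le Ca'$, with $a'=(1+\|\nabla\theta\|_\infty)a$. For $\lambda>0$, an integration by parts in $v$ yields $\rho=I_\lambda+J_\lambda$, where
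\[
I_\lambda=\int\lambda(\lambda+L)^{-1}(\theta\chi)\,dv,\qquad J_\lambda=\int\Big((\lambda+L)^{-1}\mu_0+(\lambda+L)^{-2}(\varphi''\ml_\eps+bf''\partial_z)\mu_1\Big)dv.
\]

Let $\Lambda=\ml_\eps+b|\partial_z|$. Denote by $\psi$ the symbol of $\ml_\eps$, and by $\tau,\zeta$ the variables dual to $t,z$. Since $\varphi'$ and $f''$ are bounded below on $[c_*,c^*]$,
\[
\int_{c_*}^{c^*}\frac{\lambda^2\,dv}{(\lambda+\varphi'(v)\psi)^2+(\tau+bf'(v)\zeta)^2}\le C\min\Big\{\frac\lambda\psi,\frac\lambda{b|\zeta|}\Big\}\le\frac{C\lambda}{\psi+b|\zeta|}.
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality in $v$,
\[
\|\Lambda e^{-\sigma\Lambda}I_\lambda\|_2\le C(\lambda a'/\sigma)^{1/2}.
\]

For fixed $v$, the operator $(\lambda+L)^{-1}$ is the convolution with a positive measure of mass $1/\lambda$. By scaling, the operators $\ml_\eps e^{-\sigma\Lambda}$, $b\partial_ze^{-\sigma\Lambda}$ and $b|\partial_z|e^{-\sigma\Lambda}$ have norm at most $C/\sigma$ on $L^1$, uniformly in $(b,\eps)$. Therefore
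\[
\|\Lambda e^{-\sigma\Lambda}J_\lambda\|_1\le C\big((\sigma\lambda)^{-1}+(\sigma\lambda)^{-2}\big)a'.
\]
Now put $\rho_0=e^{-s\Lambda}\rho$, write $\rho-\rho_0=\int_0^s\Lambda e^{-\sigma\Lambda}\rho\,d\sigma$, and choose $\lambda=\sigma^{-2/3}$ under the integral. This defines $\rho_2$ and $\rho_1$ and gives their bounds. Finally, $\|\rho(t)\|_1\le a$, and the symbol of $\Lambda$ is at least $c|\xi|^{\min\{1,\alpha\}}$ for $|\xi|\ge1$, because $\max\{b,\eps\}=1$. This gives the bound for $\rho_0$.
\end{proof}

\subsection{Smoothing and compactness}

\begin{proposition}\label{smoothing}
Solutions of \eqref{Pbe} with mass $M$ satisfy
\[
\|u(t)\|_\infty\le C\big(M^{\frac\alpha N}/t\big)^{\gamma_d}\quad\text{if }\eps=1,\qquad \|u(t)\|_\infty\le C\big(M^{\frac\alpha{n+\alpha}}/t\big)^{\gamma_c}\quad\text{if }b=1,
\]
with $C=C(N,\alpha,m,q)$. For $N=1$ the second bound reads $\|u(t)\|_\infty^q\le CM/t$.
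\end{proposition}

\begin{proof}
(i) \emph{One step.} We claim that there is $\delta_0>0$ such that $u(1)\le1$ whenever $\max\{b,\eps\}=1$, $u_0\le2$ and $\|u_0\|_1\le\delta_0$.

Let $t_k=1-2^{-k}$, $c_k=1-2^{-k-1}$ and $a_k=\|(u(t_k)-c_k)_+\|_1$. Take $\theta$ supported in $(t_k,t_{k+1})\times(c_k,c_{k+1})$, equal to one on the product of the middle thirds, and with $|\nabla\theta|\le C2^k$. If $t$ lies in the middle third $T_k$ of $(t_k,t_{k+1})$ and $u(t,x)>c_{k+1}$, then $\rho(t,x)\ge3l_k$, where $l_k=2^{-k}/36$.

In Lemma~\ref{averaging} choose $s^d=Ca_k/l_k$, so that $\rho_0\le l_k$. If $s\le1$, Chebyshev's inequality gives
\[
\big|\{(t,x):t\in T_k,\ u>c_{k+1}\}\big|\le C8^ks^{1/3}a_k.
\]
As $u\le2$ and $\|(u(t)-c_{k+1})_+\|_1$ is nonincreasing, we obtain $a_{k+1}\le C^{k+1}a_k^{1+1/(3d)}$. The same inequality holds if $s>1$, because $a_{k+1}\le a_k$. Thus $a_k\to0$ if $a_0$ is small, and the claim follows.

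(ii) \emph{Iteration.} By density, we may assume that $u_0$ is bounded. Suppose that $u(t_0)\le2h$. For $T>0$ put $\ell'=(Th^{m-1})^{1/\alpha}$ and $\ell=\max\{bTh^{q-1},\eps\ell'\}$. The function $h^{-1}u(t_0+Tt,\ell'y,\ell z)$ solves an equation \eqref{Pbe} whose parameters have maximum one, and its mass is $M/(h\ell'^n\ell)$. By (i), $u(t_0+T)\le h$ provided that $h\ell'^n\ell\ge M/\delta_0$. This holds for $T=CM^{\alpha/N}h^{-1/\gamma_d}$ if $\eps=1$, and for $T=CM^{\alpha/(n+\alpha)}h^{-1/\gamma_c}$ if $b=1$. Adding these times over the levels $2^jh$, $j\ge0$, gives the result.
\end{proof}

\begin{proposition}\label{compactness}
Let $u_k$ be solutions of $({\rm P}_{b_k,\eps_k})$ for $t>0$, with mass $M$, $\max\{b_k,\eps_k\}=1$ and $(b_k,\eps_k)\to(b,\eps)$. Assume that the functions $u_k(t)$ are uniformly bounded and tight for $t$ in compact subsets of $(0,\infty)$. Then a subsequence converges in $L^1(\rr^N)$, locally uniformly in $t>0$, to a solution of \eqref{Pbe} with mass $M$.
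\end{proposition}

\begin{proof}
Fix $0<t_1<t_2$ and $c>0$, and let $K$ bound the $u_k$ for $t\ge t_1/2$. Apply Lemma~\ref{averaging} with $\theta=1$ on $[t_1,t_2]\times[2c,K]$. Then $|u_k-\rho|\le2c$ for $t\in[t_1,t_2]$. Choosing first $c$ and then $s$ small, and using tightness, we find that
\[
\sup_k\int_{t_1}^{t_2}\|u_k(t,\cdot+h)-u_k(t)\|_1\,dt\to0\quad\text{as }h\to0.
\]
The integrand is nonincreasing in $t$, so $\{u_k(t_2)\}$ is precompact in $L^1$. We conclude by Proposition~\ref{basic}(c) and a diagonal argument as $t_2\to0$.
\end{proof}

\section{Rescaled solutions and limit equations}\label{sect.scalings}

Here we prove Theorem~\ref{asymptotic}. We use the uniqueness part of Theorem~\ref{uniqueness}, which is proved independently in Section~\ref{sect.uniqueness}. By $L^1$-contraction, it suffices to prove the $L^1$-limits for bounded, compactly supported data of mass $M$, and we assume that $u_0$ is of this kind. For part (c) this reduction uses the identity
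\begin{equation}\label{isometry}
\|\mn(t;g_1)-\mn(t;g_2)\|_1=\|g_1-g_2\|_1,
\end{equation}
which holds because N-waves are ordered by their mass.

\subsection{The case $q>m-1$}\label{sect.selfsimilar}
With the exponents \eqref{exponents}, define
\begin{equation}\label{scaling}
u_\lambda(t,y,z)=\lambda^\gamma u(\lambda t,\lambda^{\beta'}y,\lambda^\beta z).
\end{equation}
This function has mass $M$ and solves \eqref{Pbe} with $b_\lambda=\lambda^{1-(q-1)\gamma-\beta}$ and $\eps_\lambda=\lambda^{\beta'-\beta}$. For $\lambda\ge1$ the larger of these numbers is one. As $\lambda\to\infty$, the pair $(b_\lambda,\eps_\lambda)$ tends to $(0,1)$, $(1,1)$ or $(1,0)$, which correspond to \eqref{lim1}, \eqref{lim2} and \eqref{lim3}.

\begin{proof}[Proof of Theorem~\ref{asymptotic}(a)]
By Proposition~\ref{smoothing}, $\|u_\lambda(t)\|_\infty\le Ct^{-\gamma}$. Hence
\[
\int_0^t\!\!\int u_\lambda^m\le Ct^{\alpha\beta'},\qquad b_\lambda\int_0^t\!\!\int u_\lambda^q\le C\lambda^{-\beta}\int_0^{\lambda t}(1+s)^{-(q-1)\gamma}\,ds.
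\]
The last expression is at most $Ct^\beta$ if $q\le q_*$, and tends to zero as $\lambda\to\infty$ if $q>q_*$. The supports of $u_\lambda(0)$ shrink to the origin. So \eqref{tails} and Proposition~\ref{compactness} show that, along subsequences, $u_\lambda$ converges to a solution $U$ of the limit equation with mass $M$ and
\[
\int_{|x|>R}U(t)\le C\big(t^{\alpha\beta'}R^{-\alpha}+t^\beta R^{-1}\big).
\]
Thus $U$ is a fundamental solution. This proves the existence part of Theorem~\ref{uniqueness}; for \eqref{lim1} with $N=1$, apply the same argument with $b=0$.

By uniqueness, the whole family converges, and $U_\lambda=U$. The convergence $u_\lambda(1)\to U(1)$ is the assertion for $p=1$. The other values of $p$ follow by interpolation with Proposition~\ref{smoothing}, which holds for all integrable data.
\end{proof}

\subsection{The case $q<m-1$}
Let $\mh_t$ be the entropy semigroup of $\partial_tw+\partial_zw^q=0$, acting on each line $y={\rm const}$. Set
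\[
g(t,y)=\int_\rr u(t,y,z)\,dz,\qquad \varpi(\delta)=\sup_{|h|\le\delta}\|u_0(\cdot+h)-u_0\|_1.
\]
We need two classical estimates. The first is of Kuznetsov type \cite{Kuz}.

\begin{lemma}\label{hyperbolic}
\begin{enumerate}[{\rm(a)}]
\item For $0\le s\le t$ and $\delta>0$,
\[
\|u(t)-\mh_{t-s}u(s)\|_1\le2\varpi(\delta)+C\delta^{-\alpha}\int_s^t\!\!\int u^m.
\]
\item If $0\le w_0\in L^1(\rr)$ has mass $g_0$ and is supported in $[-L,L]$, then
\[
\|\mh_tw_0-\mn(t,\cdot\,;g_0)\|_{L^1(\rr)}\le CL(g_0/t)^{1/q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w(t)=\mh_{t-s}u(s)$ and $I(t)=\iint|u(t,x)-w(t,x')|\,\omega_\delta(x-x')\,dx\,dx'$. Double the variables in Kruzhkov's inequalities for $w$ and in \eqref{kato} for $u$ and constants. The convective terms cancel, and we get
\[
I(t)-I(s)\le-\int_s^t\!\!\iint|u^m(x)-w^m(x')|\,(\ml\omega_\delta)(x-x').
\]
Since $\int\ml\omega_\delta=0$, we may subtract $w^m(x')$ from the first factor, which is then bounded in absolute value by $u^m(x)$. Moreover, $\|\ml\omega_\delta\|_1\le C\delta^{-\alpha}$. Finally, $I(s)\le\varpi(\delta)$ and $\|u(t)-w(t)\|_1\le I(t)+\varpi(\delta)$, by contraction.

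(b) Put $s=s(t,g_0)$. By the Lax--Ole\u{\i}nik formula \cite{Daf}, $\mh_tw_0$ is supported in $[-L,s+L]$, and there it is bounded by $((z+L)/(qt))^{1/(q-1)}$. So is $\mn(t,\cdot\,;g_0)$. This common majorant has mass $g_0(1+2L/s)^{q/(q-1)}$. Hence the distance is at most $Cg_0L/s$ if $L\le s$, and the same bound is trivial if $L>s$. As $g_0/s=C(g_0/t)^{1/q}$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}(c)]
Propositions~\ref{basic}(e) and~\ref{smoothing} give $\|u(t)\|_\infty^q\le C/(1+t)$. Since $m-1>q$, the integral $\int_0^\infty\!\int u^m$ is finite. By Lemma~\ref{hyperbolic}(a),
\[
e(s):=\sup_{t\ge s}\|u(t)-\mh_{t-s}u(s)\|_1\to0\quad\text{as }s\to\infty.
\]
The semigroup $\mh_t$ preserves the mass on each line, so $\|g(t)-g(s)\|_1\le e(s)$, and $g_\infty$ exists. For fixed $s$, Lemma~\ref{hyperbolic}(b), truncation and dominated convergence in $y$ show that
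\[
\|\mh_{t-s}u(s)-\mn(t;g(s))\|_1\to0\quad\text{as }t\to\infty.
\]
By \eqref{isometry}, $\limsup_{t\to\infty}\|u(t)-\mn(t;g_\infty)\|_1\le2e(s)$ for every $s$. This proves the convergence, which in turn implies the lower bound for $\|u(t)\|_\infty$.

To prove density, take $u_0=g_0(y)L^{-1}\one_{\{0<z<L\}}$, with $0\le g_0\in C_c(\rr^n)$ and $L\ge1$. Then $\varpi(\delta)\to0$ uniformly in $L$, and $\|u(t)\|_\infty\le C\min\{L^{-1},t^{-1/q}\}$. Hence $\int_0^\infty\!\int u^m\to0$ as $L\to\infty$, and $\|g_\infty-g_0\|_1\le e(0)\to0$.
\end{proof}

\subsection{The case $q=m-1$}
Put
\[
R(t)=(\log(e+t))^{\frac1{n+\alpha}},\qquad k(t)=R(t)^{-n},\qquad F(t,y)=\int_\rr u^m\,dz.
\]
Integration of the equation in $z$ gives
\begin{equation}\label{eq.g}
\partial_tg+\ml'F=0.
\end{equation}
We begin with the sharp upper bound.

\begin{proposition}\label{logdecay}
We have $\|g(t)\|_\infty+(1+t)\|u(t)\|_\infty^q\le Ck(t)$ for all $t\ge0$.
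\end{proposition}

\begin{proof}
By comparison, we may take $u_0=K\one_{\{|y|<K,\,|z|<K\}}$, so that $u$ is monotone. Let
\[
a(t,z)=\operatorname*{ess\,sup}_yu(t,y,z),\qquad \mathcal M(t)=\int_\rr a(t,z)\,dz\ge\|g(t)\|_\infty.
\]
For $t\ge t_1$, the function $a$ lies below the one-dimensional solution $w$ with $w(t_1)=a(t_1)$. Hence $\mathcal M$ is nonincreasing, and
\begin{equation}\label{oneD}
\|u(t)\|_\infty^q\le\|w(t)\|_\infty^q\le C\min\{1,\mathcal M(t_1)/(t-t_1)\}.
\end{equation}
So it is enough to show that $\mathcal M\le Ck$. We claim that, for large $\tau$ and $\mu:=\mathcal M(e^\tau)$,
\begin{equation}\label{claim}
\mu\ge1/\tau\quad\text{and}\quad\mathcal M(e^{\tau/2})\le2\mu\qquad\Longrightarrow\qquad\mu\le C\tau^{-\frac n{n+\alpha}}.
\end{equation}
Given the claim, the numbers $X_j=2^{jn/(n+\alpha)}\mathcal M(e^{2^j})$ satisfy $X_j\le\max\{X_{j-1},C\}$ for large $j$, and the proposition follows.

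(i) \emph{A lower bound for the transverse flux.} Assume the hypotheses in \eqref{claim}. Let $t_1=e^{\tau/2}$, $t\in T:=[e^{3\tau/4},e^\tau]$ and $L=At^{1/q}\mu^{(q-1)/q}$, with $A\ge1$. By \eqref{oneD},
\[
\int_{t_1}^t\!\int w^q\le C\mu L/A,\qquad \int_{t_1}^t\!\int w^m\le C\tau.
\]
Apply \eqref{tails} to $w$ on $[t_1,t]$, and to the one-dimensional solution with datum $a(0)$ on $[0,t_1]$. We get
\[
\int_{|z|>L}a(t)\le C\mu/A+C\tau L^{-\alpha}+Ct_1^{1/q}/L.
\]
Since $L\ge e^{3\tau/(4q)}/\tau$, the last two terms are exponentially small in $\tau$. Thus the right-hand side is at most $\mu/2$ for a fixed large $A$ and all large $\tau$. As $\mathcal M(t)\ge\mu$ and $m=q+1$, Jensen's inequality gives
\[
\int_\rr a(t)^m\,dz\ge(\mu/2)^m(2L)^{1-m}=c\mu^2/t.
\]

(ii) \emph{A potential estimate.} Let $W=\int_TF\,dt$. Since $u$ is monotone, step (i) gives
\[
\|W\|_\infty=\int_T\int_\rr a^m\ge c\mu^2\tau.
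\]
On the other hand, $\|W\|_1\le C\mu\tau$ by \eqref{oneD}, and $\ml'W\le g(e^{3\tau/4})\le2\mu$ by \eqref{eq.g}. So, for every $s>0$,
\[
W=e^{-s\ml'}W+\int_0^se^{-\sigma\ml'}\ml'W\,d\sigma\le Cs^{-n/\alpha}\mu\tau+2\mu s.
\]
The choice $s=c\mu\tau/4$ yields $\mu\le C(\mu\tau)^{-n/\alpha}$, which is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}(b)]
We proceed in three steps.

(i) \emph{Local equilibrium.} Let $\ell(t)=t^{1/q}k(t)^{(q-1)/q}$. By Proposition~\ref{logdecay}, for large $t$ we have $\int_0^t\!\int u^m\le CR(t)^\alpha$ and $\int_0^t\!\int u^q\le C\ell(t)$. So \eqref{tails} gives, for $A\ge1$ and large $t$,
\begin{equation}\label{logtails}
\int_{|y|>AR(t)}u(t)\le CA^{-\alpha},\qquad \int_{|z|>A\ell(t)}u(t)\le C(A^{-\alpha}+A^{-1}).
\end{equation}
The first bound also holds for each fixed $A\in(0,1)$, once $t$ is large enough.

Fix $A\ge1$ and $J\ge2$, and let $s=t/J$. Since $\int_s^t\!\int u^m\le Ck(s)\log J\to0$, Lemma~\ref{hyperbolic}(a) shows that $\|u(t)-\mh_{t-s}u(s)\|_1\to0$. Let $w_0$ be the restriction of $u(s)$ to the set $\{|y|<AR(s),\ |z|<A\ell(s)\}$, and let $g_0=\int w_0\,dz\le Ck(s)$. By Lemma~\ref{hyperbolic}(b),
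\[
\|\mh_{t-s}w_0-\mn(t-s;g_0)\|_1\le C(AR(s))^nA\ell(s)\Big(\frac{k(s)}{t-s}\Big)^{1/q}=\frac{CA^{n+1}}{(J-1)^{1/q}}.
\]
By scaling,
\[
\|\mn(t-s;g_0)-\mn(t;g_0)\|_1\le M\|\mn(1-1/J,\cdot\,;1)-\mn(1,\cdot\,;1)\|_{L^1(\rr)}.
\]
Also, $\|g(t)-g_0\|_1\le\|u(t)-\mn(t;g_0)\|_1$. We now use \eqref{isometry} and \eqref{logtails}, and let $t\to\infty$, $J\to\infty$ and $A\to\infty$, in this order. The result is
\begin{equation}\label{equilibrium}
\|u(t)-\mn(t;g(t))\|_1\to0\quad\text{as }t\to\infty.
\end{equation}

(ii) \emph{Identification of the limit.} A computation gives $t\int_\rr\mn(t,z;g)^{q+1}dz=c_qg^2$, where $c_q=1/(2(q-1))$. Both $u(t)^q$ and $\mn(t;g(t))^q$ are at most $Ck(t)/t$. Hence \eqref{equilibrium} implies that $\|tF/c_q-g^2\|_1=o(k(t))$. Define
\[
g_\lambda(\sigma,y)=\lambda^{\frac n{n+\alpha}}g\big(e^{\lambda\sigma/c_q},\lambda^{\frac1{n+\alpha}}y\big).
\]
By \eqref{eq.g},
\[
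\partial_\sigma g_\lambda+\ml'(g_\lambda^2+E_\lambda)=0.
\]
Uniformly for $\sigma$ in compact subsets of $(0,\infty)$, the functions $g_\lambda$ are bounded and tight, the functions $E_\lambda$ are bounded, and $\|E_\lambda\|_1\to0$ as $\lambda\to\infty$.

Take any sequence $\lambda\to\infty$ and any $\sigma_0>0$. Along a subsequence, $g_\lambda(\sigma_0)$ converges weakly in $L^2$. Let $\tilde g$ solve \eqref{lim4} for $\sigma\ge\sigma_0$ with this weak limit as datum. Put
\[
e=g_\lambda-\tilde g,\qquad \Psi=g_\lambda^2-\tilde g^2,\qquad \mathcal R=(1+\ml')^{-1},\qquad Y(\sigma)=\langle e,\mathcal Re\rangle.
\]
By tightness, $Y(\sigma_0)\to0$. Since $g_\lambda$ and $\tilde g$ are bounded, $\langle\Psi,e\rangle\ge c\|\Psi\|_2^2$. Also $\|\mathcal Re\|_2^2\le Y$. Therefore
\[
\tfrac12Y'=-\langle\Psi+E_\lambda,e-\mathcal Re\rangle\le-\tfrac c2\|\Psi\|_2^2+CY+C\|E_\lambda\|_1.
\]
By Gr\"onwall's inequality, for each $T>\sigma_0$, $Y\to0$ uniformly on $[\sigma_0,T]$ and $\Psi\to0$ in $L^2((\sigma_0,T)\times\rr^n)$. As $e^2\le|\Psi|$, tightness gives $e\to0$ in $L^1((\sigma_0,T)\times\rr^n)$.

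A diagonal argument as $\sigma_0\to0$ produces a solution $\tilde g$ of \eqref{lim4} for all $\sigma>0$, with mass $M$. By \eqref{logtails}, $\int_{|y|>r}\tilde g(\sigma)\le C\sigma^{\alpha/(n+\alpha)}r^{-\alpha}$. So $\tilde g=B$, by Theorem~\ref{uniqueness} for \eqref{lim1} in dimension $n$ with exponent $2$.

(iii) \emph{Convergence at a fixed time.} Choose $\sigma_1<1$ and a further subsequence such that $g_\lambda(\sigma_1)\to B(\sigma_1)$ in $L^1$. For $t>t_1$ and $h\in\rr^n$, contraction, \eqref{equilibrium} and \eqref{isometry} give
\[
\|g(t,\cdot+h)-g(t)\|_1\le\|u(t_1,\cdot+(h,0))-u(t_1)\|_1\le\|g(t_1,\cdot+h)-g(t_1)\|_1+o(1)
\]
as $t_1\to\infty$, uniformly in $h$. Hence the sequence $g_\lambda(1)$ is precompact in $L^1$. Its limit is $B(1)$, since $Y(1)\to0$. The original sequence was arbitrary, so $\|g(t)-B(c_q\log t)\|_1\to0$. Together with \eqref{equilibrium} and \eqref{isometry}, this proves the convergence. The upper bound for $\|u(t)\|_\infty$ is Proposition~\ref{logdecay}, and the lower bound follows from the convergence.
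\end{proof}

\section{Uniqueness of the limit problems}\label{sect.uniqueness}

\subsection{Reduction to rigid pairs}\label{sect.rigid}
Each of the equations \eqref{lim1}--\eqref{lim3} is invariant under its scaling \eqref{scaling}. By Proposition~\ref{smoothing}, and \eqref{tails} with $s\to0$, its fundamental solutions satisfy
\begin{equation}\label{apriori}
\|u(t)\|_\infty\le Ct^{-\gamma},\qquad\int_{|y|>R}u(t)\le\frac{Ct^{\alpha\beta'}}{R^\alpha},\qquad\int_{|z|>R}u(t)\le\frac{Ct^{\alpha\beta'}}{R^\alpha}+\frac{Cbt^\beta}R,
\end{equation}
where $C$ depends only on the mass and the exponents.

Let $u,w$ be fundamental solutions. By Proposition~\ref{compactness}, $u_\lambda\to\tilde u$ and $w_\lambda\to\tilde w$ along some sequence $\lambda\to0$. The limits satisfy \eqref{apriori}, so they are fundamental solutions. By Proposition~\ref{basic}(a),
\begin{equation}\label{lasalle}
\|(\tilde u(t)-\tilde w(t))_\pm\|_1=\sup_{s>0}\|(u(s)-w(s))_\pm\|_1\quad\text{for all }t>0.
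\end{equation}
In particular, $\tilde u=\tilde w$ implies $u=w$.

Call a pair of solutions $(u,w)$ \emph{rigid} if both $\|(u(t)-w(t))_\pm\|_1$ are independent of $t$. For a rigid pair, the inequalities \eqref{kato} are equalities, since the left-hand sides are nonpositive measures with zero mass. Moreover, $\max\{u,w\}$ and $\min\{u,w\}$ are solutions. Indeed, $S_{t-s}\max\{u(s),w(s)\}\ge\max\{u(t),w(t)\}$ and both sides have the same mass; the argument for the minimum is the same.

\subsection{The equations with diffusion in all directions}

\begin{proof}[Proof of uniqueness for \eqref{lim1} and \eqref{lim2}]
By \eqref{lasalle}, it is enough to show that two fundamental solutions $u,w$ with the same mass that form a rigid pair coincide. If $\alpha<2$, Proposition~\ref{basic}(b) shows that $u(t)$ and $w(t)$ are ordered for a.e.\ $t$, so they are equal.

Let $\alpha=2$. Bounded weak solutions are continuous \cite{DiB}, and hence smooth where they are positive. Suppose that $u\ne w$, and put $W=\max\{u,w\}$. There are points $x_\pm$ with $u(1,x_+)>w(1,x_+)$ and $w(1,x_-)>u(1,x_-)$.

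We first show that the positivity of $W$ spreads. In terms of $p=\frac m{m-1}u^{m-1}$, the equation reads
\[
\partial_tp=(m-1)p\Delta p+|\nabla p|^2-Cb\,p^{\frac{q-1}{m-1}}\partial_zp,
\]
and $q>m$ if $b\ne0$. Let $K=2N(m-1)+5$ and
\[
a(s)=(1+Ks)^{-1},\qquad R(s)=R_0(1+Ks)^{2/K},\qquad P(s,x)=a(s)\big(R(s)^2-|x|^2\big)_+.
\]
Where $P>0$ we have $\partial_sP-(m-1)P\Delta P-|\nabla P|^2=-aP$. Fix $R_0$ so small that $W(1)>0$ on the closed balls $\overline{B_{R_0}(x_\pm)}$, and then $S$ such that $R(S)>|x_+-x_-|$. For $p=\lambda P(\lambda(t-1),x-x_\pm)$ and $1\le t\le1+S/\lambda$, the convective term is $o(\lambda^2)P$ as $\lambda\to0$. So, for small $\lambda$, these are the pressures of two weak subsolutions that lie below $W$ at $t=1$. By comparison, $W>0$ in the two regions
\[
\Omega_\pm=\{1\le t\le1+S/\lambda,\ |x-x_\pm|<R(\lambda(t-1))\},
\]
and these regions intersect.

Near a point of $\Omega_+$ where $W=w$, both solutions are positive, so $W-w\ge0$ solves a uniformly parabolic linear equation. By the strong maximum principle, such a zero would propagate backwards in $\Omega_+$ to $(1,x_+)$. Thus $W>w$ in $\Omega_+$. In the same way, $W>u$ in $\Omega_-$. This is impossible on $\Omega_+\cap\Omega_-$.
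\end{proof}

\subsection{A family of self-similar solutions of the reduced equation}
In the rest of this section the equation is \eqref{lim3}. If $u\le w$ are solutions, then $\partial_t(\overline{w-u})+\partial_zj=0$, with
\[
0\le j\le q\|w(t)\|_\infty^{q-1}\,\overline{w-u}.
\]
Hence perturbations travel in $z$ with nonnegative, finite speed. In particular, fundamental solutions vanish for $z<0$.

Fundamental solutions are also monotone. Indeed, for each $a>0$ we have $u(t)=\lim_{s\to0}S_{t-s}(u(s)\one_{\{|y|<a\}})$. So Proposition~\ref{basic}(d) gives the reflection inequality for every half-space $\{y\cdot e>a\}$ with $a>0$.

We shall use the similarity variables $v(\tau,\cdot)=u_\lambda(1,\cdot)$, $\lambda=e^\tau$, in which the equation becomes
\begin{equation}\label{similarity}
\partial_\tau v+\partial_z(v^q-\beta zv)-\beta'\,{\rm div}_y(yv)+\ml'v^m=0.
\end{equation}
Equation \eqref{lim3} has a second family of symmetries,
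\[
T_\mu u(t,y,z)=\mu\,u\big(t,\mu^{-\frac{m-1}\alpha}y,\mu^{-(q-1)}z\big),
\]
which commute with \eqref{scaling}. Put $\kappa=\frac{m-1}{\alpha(q-1)}$. A function $f$ supported in $\{z\ge0\}$ satisfies $T_\mu f\ge f$ for all $\mu\ge1$ if and only if $z^{-1/(q-1)}f(z^\kappa\eta,z)$ is nonincreasing in $z$. We call such functions \emph{star-shaped}.

\begin{proposition}\label{family}
There is a function $G(\eta,\xi)\ge0$ on $\rr^n\times(0,\infty)$ with the following properties. It is nonincreasing in $|\eta|$ and in $\xi$, it vanishes for $\xi>1$, and $G(\cdot,\xi)\not\equiv0$ for $\xi<1$. For each $Z>0$,
\[
V_Z(y,z)=z^{\frac1{q-1}}G(z^{-\kappa}y,z/Z)\one_{\{z>0\}}
\]
is the profile of a self-similar fundamental solution of \eqref{lim3}. Its mass is a constant times a positive power of $Z$.
\end{proposition}

\begin{proof}
Let $u$ be the solution with datum $\one_{\{|y|<1,\,0<z<1\}}$, and let $v_\lambda=u_\lambda(1)$ for $\lambda\ge1$. These functions are monotone by reflection, and star-shaped by comparison. By Proposition~\ref{smoothing}, the finite speed of propagation and \eqref{tails}, they satisfy
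\[
v_\lambda\le C,\qquad \operatorname{supp}v_\lambda\subset\{0\le z\le C\},\qquad \int_{|y|>R}v_\lambda\le CR^{-\alpha}.
\]
The two monotonicity properties give $v_\lambda(y',z')\ge2^{-1/(q-1)}v_\lambda(y,z)$ whenever $z/2<z'<z$ and $|y'|<2^{-\kappa}|y|$. Integrating over the part of this set where $|y'|>2^{-\kappa-1}|y|$, we obtain
\[
v_\lambda(y,z)\le C\min\{1,z^{-1}|y|^{-n-\alpha}\}\one_{\{0<z<C\}}.
\]
The right-hand side is integrable. So the lattice suprema $W_l=\sup_{\lambda\ge l}v_\lambda$ exist in $L^1$, and decrease as $l\to\infty$ to a function $V$. This function is bounded, monotone and star-shaped, and has mass at least $\|u(0)\|_1$.

For $\mu\ge1$ let $\Sigma_\mu f(y,z)=\mu^\gamma(S_{\mu-1}f)(\mu^{\beta'}y,\mu^\beta z)$. This map is an $L^1$-contraction that preserves order and mass, and $\Sigma_\mu v_\lambda=v_{\mu\lambda}$. Hence $\Sigma_\mu W_l\ge W_{\mu l}$, and so $\Sigma_\mu V\ge V$. The masses agree, so $\Sigma_\mu V=V$. Thus $t^{-\gamma}V(t^{-\beta'}y,t^{-\beta}z)$ is a fundamental solution.

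After applying some $T_\mu$, we may assume that the support of $\overline V$ ends at $z=1$. Put $G(\eta,\xi)=\xi^{-1/(q-1)}V(\xi^\kappa\eta,\xi)$, choosing a representative that is monotone everywhere. Then $T_\mu V=V_Z$ with $Z=\mu^{q-1}$.
\end{proof}

The next lemma is where transverse diffusion makes convection strictly faster than the self-similar expansion.

\begin{lemma}\label{twovalued}
Let $v$ be a fundamental solution in similarity variables, and let $I\subset(0,\infty)$ be an open interval. Assume that $v^{q-1}\le\beta z$ for $z\in I$, and that $\int_{z>c}v(\tau)$ does not depend on $\tau$ for $c\in I$. Then $v=0$ for $z\in I$.
\end{lemma}

\begin{proof}
By \eqref{similarity}, $\int(v^q-\beta zv)\,dy=0$ for a.e.\ $\tau$ and $z\in I$. The integrand is nonpositive, so $v$ takes only the values $0$ and $h(z)=(\beta z)^{1/(q-1)}$. Hence, for a.e.\ $z\in I$, the function $v(\cdot,\cdot,z)$ solves the linear equation
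\[
\partial_\tau v-\beta'\,{\rm div}_y(yv)+h(z)^{m-1}\ml'v=0.
\]
Solving it by Fourier transform, we see that $\hat v(\tau,\xi,z)$ decays like $e^{-c|\xi|^\alpha}$. So $v(\tau,\cdot,z)$ is continuous, integrable and two-valued. Therefore it vanishes.
\end{proof}

\begin{lemma}\label{profile}
Let $V=V_Z$ and $0<z_0<z_2<Z$.
\begin{enumerate}[{\rm(a)}]
\item There are $c,\delta>0$ such that $V^{q-1}\ge\beta z+c$ for $|y|<\delta$ and $z_0\le z\le z_2$.
\item $G(\eta,1^-)^{q-1}\le\beta$ for a.e.\ $\eta$.
\item $\partial_z(V\one_{\{z>z_0\}})$ is a finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $G(\eta,z_2/Z)^{q-1}\le\beta$ for all $\eta\ne0$, then $V^{q-1}\le\beta z$ for $z_2<z<Z$. Lemma~\ref{twovalued} would give $V=0$ there, which is false. So $G(\eta_0,z_2/Z)^{q-1}>\beta$ for some $\eta_0\ne0$. The monotonicity of $G$ gives the claim, with $\delta=|\eta_0|z_0^\kappa$.

(b) For $\psi\in C_c^\infty(\rr^n)$, the stationary form of \eqref{similarity} shows that $\int\psi\,(V_1^q-\beta zV_1)\,dy$ is a Lipschitz function of $z$. It vanishes for $z>1$. Letting $z\uparrow1$, we get $G(\cdot,1^-)^q=\beta G(\cdot,1^-)$.

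(c) The function $I(z)=\int G(\eta,z/Z)\,d\eta$ is finite and nonincreasing for $z>0$. Since $G$ is nonincreasing in $|\eta|$, a dilation of $\eta$ by a factor $\lambda$ changes $G(\cdot,z/Z)$ by $|1-\lambda^{-n}|I(z)$ in $L^1$. Hence, for $z_0\le z\le Z$ and $0<h<1$,
\[
\|V(\cdot,z+h)-V(\cdot,z)\|_{L^1(\rr^n)}\le Ch+C\big(I(z)-I(z+h)\big).
\]
The integral of the right-hand side over $(z_0,Z)$ is at most $Ch$. As $\overline V$ is bounded for $z\geq z_0$, the claim follows.
\end{proof}

\subsection{Ordering on the hyperplanes $z={\rm const}$}
When $\alpha=2$ we need a substitute for the strong maximum principle. It rests on De Giorgi's observation that $H^1$ functions do not jump.

\begin{lemma}\label{contact}
Let $\alpha=2$, and let $U,w$ be ordered solutions of \eqref{lim3} with data in $L^1\cap L^\infty$. Assume that $\partial_zU(0)$ is a finite measure. If $\vartheta\ge0$ is smooth and vanishes near $0$, then $\vartheta(U)$ and $\vartheta(U)\one_{\{w=U\}}$ belong to $H^1(\rr^n_y)$ for a.e.\ $(t,z)$.
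\end{lemma}

\begin{proof}
We compute with the smooth approximations \eqref{reg} of the appendix, keeping the names $U,w$. Their diffusion is a sum of terms $\partial_j^2\varphi(u)$, with $\varphi(u)=u^m$ for the $y$-variables and $\varphi(u)=\nu u$ for all variables. By contraction and by the energy identity, uniformly in $\nu$,
\begin{equation}\label{energy}
\sup_t\|\partial_zU(t)\|_1+\sum\int_0^\infty\!\!\int\varphi'(U)|\partial_jU|^2\le C.
\end{equation}
Let $\vartheta=0$ on $[0,c]$ and $\nu,\delta<c/2$. Put
\[
\theta=\vartheta(U)^2,\qquad \rho=w-U,\qquad \eta(\rho)=(1-|\rho|/\delta)_+^2,\qquad E=\{|\rho|<\delta\}.
\]
As $\rho$ has one sign, $\eta$ is $C^{1,1}$ on its range, with $|\eta'|\le2\delta^{-1}\one_E$ and $\eta''=2\delta^{-2}\one_E$. We estimate $\frac d{dt}\int\theta\eta$. Primes on $\theta$ denote derivatives in $U$, and all constants are independent of $\nu$ and $\delta$.

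With $f(u)=u^q$, convection contributes
\[
-\int\Big(\theta'\eta f'(U)\,\partial_zU+\theta\eta'\big(f'(w)-f'(U)\big)\partial_zU+\theta\eta'f'(U+\rho)\,\partial_z\rho\Big).
\]
Let $Q(U,\rho)$ be the primitive in $\rho$ of $\eta'(\rho)f'(U+\rho)$ that vanishes for $|\rho|\ge\delta$. The last integrand equals $\partial_z(\theta Q)-\partial_U(\theta Q)\,\partial_zU$. Since $\int|\eta'|\,d\rho=1$ and $|\rho\eta'|\le2$, the whole contribution is at most $C\|\partial_zU\|_1$.

Each diffusion term contributes
\[
-\int\partial_j(\theta'\eta)\,\varphi'(U)\partial_jU-\int\partial_j(\theta\eta')\Big(\varphi'(w)\partial_j\rho+\big(\varphi'(w)-\varphi'(U)\big)\partial_jU\Big).
\]
On $E\cap\{U>c\}$ we have $\varphi'(w)\eqsim\varphi'(U)$ and $|\varphi'(w)-\varphi'(U)|\le C\delta\varphi'(U)$. Also $|\theta'|\le C\theta^{1/2}$. By Young's inequality, the contribution is at most
\[
-\delta^{-2}\int_E\theta\varphi'(w)|\partial_j\rho|^2+C\int\varphi'(U)|\partial_jU|^2.
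\]

Now $\int\theta\le C|\{U>c\}|\le C$. Integrating in time and using \eqref{energy}, we obtain
\[
\int_0^T\!\!\int\big|\nabla_y\big(\vartheta(U)\eta(\rho)\big)\big|^2+\int_0^T\!\!\int|\nabla_y\vartheta(U)|^2\le C_T.
\]
We let $\nu\to0$ and then $\delta\to0$, noting that $\eta(\rho)\to\one_{\{\rho=0\}}$.
\end{proof}

For the next two lemmas, fix $V=V_Z$ and a fundamental solution $v$, in similarity variables, such that $(v,V)$ is rigid. Put
\[
\rho_\pm=(v-V)_\pm,\qquad M_\pm=\|\rho_\pm(\tau)\|_1,\qquad P_\pm(\tau,z)=\int_{-\infty}^z\overline{\rho_\pm}(\tau,z')\,dz'.
\]
On the set $\{v\ne V\}$ define $A=(v^q-V^q)/(v-V)$ and $D=(v^m-V^m)/(v-V)$. These coefficients are bounded, $D>0$, and $A\ge V^{q-1}$. By Subsection~\ref{sect.rigid}, both $\rho_+$ and $\rho_-$ solve
\begin{equation}\label{linear}
\partial_\tau r+\partial_z\big((A-\beta z)r\big)-\beta'\,{\rm div}_y(yr)+\ml'(Dr)=0.
\end{equation}
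We call \emph{piece} any function $r=\Theta(P_\mp)\rho_\pm$, where $\Theta\ge0$ is Lipschitz.

\begin{lemma}\label{pieces}
\begin{enumerate}[{\rm(a)}]
\item $\overline{\rho_+}\,\overline{\rho_-}=0$ for a.e.\ $(\tau,z)$.
\item Every piece solves \eqref{linear} and has constant mass.
\item Let $O\subset\rr^2$ be open and $\delta>0$. If a piece vanishes for $(\tau,z)\in O$ and $|y|<\delta$, then it vanishes for $(\tau,z)\in O$ and all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\alpha<2$ this is Proposition~\ref{basic}(b) with $\eps=0$.

Let $\alpha=2$. In the original variables, let $u,U$ correspond to $v,V$, and let $w$ be one of the solutions $\max\{u,U\}$, $\min\{u,U\}$. Given $t_0,z_0>0$, consider the solutions with data $U(t_0)\one_{\{z>z_0\}}$ and $w(t_0)\one_{\{z>z_0\}}$ at time $t_0$. They coincide with $U$ and $w$ for $z>z_0+C(t-t_0)$. By Lemma~\ref{profile}(c), Lemma~\ref{contact} applies to them. Countably many such regions cover $\{t>0,\,z>0\}$. So, for a.e.\ $(t,z)$, the functions $\vartheta(U)$ and $\vartheta(U)\one_{\{w=U\}}$ belong to $H^1(\rr^n)$, for both choices of $w$ and for countably many $\vartheta$ whose positivity sets exhaust $(0,\infty)$.

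Fix such a point, and suppose that $U(t,\cdot,z)\not\equiv0$. The set $\mathcal B=\{y:U>0\}$ is a ball or the whole space, and $U$ is bounded below on each smaller ball. Hence $\one_{\{w=U\}}\in H^1_{\rm loc}(\mathcal B)$, so it is constant in $\mathcal B$. Thus one of the relations $u>U$, $u<U$, $u=U$ holds a.e.\ in $\mathcal B$. If $\mathcal B$ is bounded, then $U\to0$ at its boundary, because $\vartheta(U)\in H^1$. In the last two cases, the monotonicity of $u$ therefore forces $u=0$ outside $\mathcal B$. This proves (a); it is trivial where $U(t,\cdot,z)\equiv0$.

We have also shown, for $\alpha=2$, that $\rho_\pm>0$ a.e.\ near $y=0$ whenever $\overline{\rho_\pm}>0$. Where $U(t,\cdot,z)\equiv0$, this follows from the monotonicity of $u$.

(b) We have $\partial_zP_\mp=\overline{\rho_\mp}$ and $\partial_\tau P_\mp=-\int(A-\beta z)\rho_\mp\,dy$. So $\Theta(P_\mp)$ is a bounded $W^{1,1}_{\rm loc}$ function of $(\tau,z)$. By (a), its gradient vanishes a.e.\ where $\overline{\rho_\pm}>0$. Test the equation for $\rho_\pm$ with a test function times a mollification of $\Theta(P_\mp)$, and pass to the limit. This gives \eqref{linear} for the piece. Testing with cut-off functions then gives the conservation of mass.

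(c) For $\alpha=2$ this follows from the last paragraph of the proof of (a), since $\Theta(P_\mp)$ does not depend on $y$. For $\alpha<2$, test \eqref{linear} with $\psi(y)\chi(\tau,z)$, where $\psi,\chi\ge0$ are supported in $\{|y|<\delta\}$ and in $O$, and $\psi\not\equiv0$. Only the term $\int Dr\chi\,\ml'\psi$ survives. Since $\ml'\psi<0$ outside the support of $\psi$, and $D>0$, we get $r\chi=0$.
\end{proof}

\subsection{Conclusion}
We now show that every piece reaches the front of $V$.

\begin{lemma}\label{front}
Let $r\not\equiv0$ be a piece, $0<z_1<Z$, and $J$ an open interval. Then $r$ does not vanish identically on the set $\{\tau\in J,\ z>z_1\}$.
\end{lemma}

\begin{proof}
By \eqref{apriori}, $\int_{z<z_0}r(\tau)\le C(z_0R^n+R^{-\alpha})$ for all $R$ and $\tau$. So we can fix $z_0\in(0,z_1)$ such that $r(\tau)$ has positive mass in $\{z>z_0\}$ for every $\tau$. Choose $z_2\in(z_1,Z)$. By Lemma~\ref{profile}(a), there are $c,\delta>0$ such that $A-\beta z\ge c$ for $|y|<\delta$ and $z_0\le z\le z_2$.

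Let $\psi(y)=(\delta^2-|y|^2)_+^4$. Then $y\cdot\nabla\psi\le0$. Also $\ml'\psi\le C\psi$, because $\ml'\psi\le0$ for $|y|>\delta'$, with some $\delta'<\delta$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ exactly on $(-\infty,z_0]$ and $\chi=1$ on $[z_0+z_2-z_1,\infty)$. Put
\[
T=(z_1-z_0)/c,\qquad \Psi=\psi(y)\,\chi\big(z-c(\tau-\tau_0)\big).
\]
For $\tau_0\le\tau\le\tau_0+T$, the derivative $\partial_z\Psi$ is supported in $\{z_0\le z\le z_2\}$. Hence \eqref{linear} gives
\[
\frac d{d\tau}\int\Psi r=\int r\Big((A-\beta z-c)\psi\chi'-\beta'\chi\,y\cdot\nabla\psi-D\chi\,\ml'\psi\Big)\ge-C\int\Psi r.
\]
At time $\tau_0+T$, the function $\Psi$ is supported in $\{z\ge z_1\}$.

Suppose that $r=0$ for $\tau\in J$ and $z>z_1$. Then $\int\Psi r$ vanishes at time $\tau_0+T$, and therefore at time $\tau_0$, for every $\tau_0\in J-T$. So $r=0$ for $\tau\in J-T$, $z>z_0$ and $|y|<\delta$. By Lemma~\ref{pieces}(c), the same holds for all $y$. This contradicts the choice of $z_0$.
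\end{proof}

\begin{proof}[Proof of uniqueness for \eqref{lim3}]
Let $u$ be a fundamental solution with mass $M$, and let $Z_0$ be such that $V_{Z_0}$ has mass $M$. Let $v$ be the limit $\tilde u$ of Subsection~\ref{sect.rigid}, written in similarity variables. Self-similar solutions are not changed by the scaling, so $(v,V_Z)$ is rigid for every $Z$. By \eqref{lasalle}, it is enough to prove that $v=V_{Z_0}$.

(i) \emph{Comparison behind the front.} Let $Z>Z_0$ and $V=V_Z$, so that $M_->0$. Fix $a<M_-$. Since $\rho_-\le V$, there is $z_1<Z$ such that $P_-(\tau,z_1)\ge a$ for all $\tau$. So the piece $(a-P_-)_+\rho_+$ vanishes for $z>z_1$. By Lemma~\ref{front}, it vanishes identically. Hence $\rho_+=0$ wherever $P_-<M_-$.

Now apply Lemma~\ref{front} to the piece $\rho_-$. For each $z_1<Z$, it shows that $P_-(\tau,z_1)<M_-$ for a dense set of times $\tau$. At these times, $\rho_+(\tau)=0$ for $z<z_1$. By continuity in $L^1$, the same holds at all times. Since $V_Z=0$ for $z>Z$, we have proved that, for every $Z>Z_0$,
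\begin{equation}\label{behind}
v\le V_Z\quad\text{for }z<Z,\qquad\text{and}\qquad\int_{z>Z}v(\tau)=M_+\ \text{ is independent of }\tau.
\end{equation}

(ii) \emph{There is no mass ahead of the front.} For $z>Z_0$, let $Z\downarrow z$ through rational values in \eqref{behind}. By Lemma~\ref{profile}(b), for a.e.\ $(\tau,y,z)$ with $z>Z_0$,
\[
v(\tau,y,z)^{q-1}\le z\,G(z^{-\kappa}y,1^-)^{q-1}\le\beta z.
\]
So Lemma~\ref{twovalued} applies with $I=(Z_0,\infty)$, and $v=0$ for $z>Z_0$.

It follows that $v\le V_Z$ everywhere, for every $Z>Z_0$. Letting $Z\downarrow Z_0$, we get $v\le V_{Z_0}$. The masses are equal, so $v=V_{Z_0}$.
\end{proof}

Existence was shown in Subsection~\ref{sect.selfsimilar}, self-similarity follows from uniqueness, and the properties of the profile of \eqref{lim3} are those of $V_{Z_0}$. This completes the proof of Theorem~\ref{uniqueness}, and hence that of Theorem~\ref{asymptotic}.

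\appendix
\section{Basic results for entropy solutions}\label{appendix}

For $0\le u_0\in L^1\cap L^\infty$ and $\nu\in(0,1)$, consider the regularized problem
\begin{equation}\label{reg}
\partial_tu^\nu+\ml_\eps(u^\nu)^m+b\,\partial_z(u^\nu)^q=\nu\Delta u^\nu,\qquad u^\nu(0)=\nu+u_0*\omega_\nu.
\end{equation}
Here the mollifier is the product of a radially nonincreasing function of $y$ and a function of $z$. The problem has a smooth solution with $\nu\le u^\nu\le\nu+\|u_0\|_\infty$. The function $u^\nu-\nu$ and its derivatives belong to $L^1\cap L^\infty$, locally uniformly in time. For $\alpha=2$ this is classical quasilinear theory \cite{LSU}. For $\alpha<2$ the nonlinear terms are of lower order, and it follows from Duhamel's formula and the maximum principle.

\begin{proof}[Proof of Proposition~\ref{basic}]
Let $u^\nu,w^\nu$ solve \eqref{reg}. The differences $\rho=u^\nu-w^\nu$ and $\phi=(u^\nu)^m-(w^\nu)^m$ have the same sign. Multiply the equation for $\rho$ by $\one_{\{\rho>0\}}$, and use $\one_{\{\phi>0\}}\ml_\eps\phi\ge\ml_\eps\phi_+$. This gives \eqref{kato} with an additional viscous term, and hence comparison and contraction for \eqref{reg}.

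Contraction controls the translations of $u^\nu$ in space. The equation then gives equicontinuity in time, and the test functions used for \eqref{tails} give tightness. So the family $u^\nu-\nu$ is precompact in $C([0,T];L^1)$, uniformly in $(b,\eps)$. Let $(b_k,\eps_k,\nu_k)\to(b,\eps,0)$. The entropy inequalities for \eqref{reg} pass to the limit: by dominated convergence if $\alpha<2$, and by weak lower semicontinuity of the dissipation if $\alpha=2$. Thus every limit point satisfies Definition~\ref{def.entropy}. By the uniqueness of entropy solutions, $u^{\nu_k}-\nu_k\to u$. This proves the first assertions and (a). Since the convergence holds jointly in $(b,\eps,\nu)$, a diagonal argument and contraction give (c).

(b) Write $x_h=(y+h',z+\eps h_N)$. For the approximations,
\begin{align*}
-\frac d{dt}\|\rho\|_1&\ge c_{N,\alpha}\iint\big(|\phi(x_h)|-{\rm sgn}(\phi(x))\,\phi(x_h)\big)\frac{dh\,dx}{|h|^{N+\alpha}}\\
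&\ge2c_{N,\alpha}\iint\min\{\phi_+(x),\phi_-(x_h)\}\frac{dh\,dx}{|h|^{N+\alpha}}.
\end{align*}
Integrate in time and apply Fatou's lemma.

(d) Take $w^\nu(x)=u^\nu(x^*)$, so that $\rho$ and $\phi$ are odd with respect to $\partial\mathbb H$. The kernel of $e^{-s\ml_\eps}$ is a mixture of Gaussians that are radially decreasing in $y$. So $e^{-s\ml_\eps}$ acts on odd functions as a positive contraction of $L^1(\mathbb H)$. Consequently,
\[
\int_{\mathbb H}\one_{\{\phi>0\}}\ml_\eps\phi=\lim_{s\to0}\frac1s\int_{\mathbb H}\one_{\{\phi>0\}}\big(\phi-e^{-s\ml_\eps}\phi\big)\ge0.
\]
The same holds for $-\Delta\rho$, and the convective term integrates to zero. Thus $\int_{\mathbb H}\rho_+$ is nonincreasing, which proves the first claim. For the second, note that a function is monotone if and only if it satisfies the reflection inequality for all $e$ and all $a>0$. This is clear for continuous functions, and follows in general by mollification.

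(e) The one-dimensional approximation $w^\nu(t,z)\ge\nu$ also solves \eqref{reg} in $\rr^N$. The function $(u^\nu-w^\nu)_+$ is integrable and vanishes at $t=0$. By the Kato inequality it vanishes for all $t$, and we let $\nu\to0$.
\end{proof}

\end{document}
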